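# The fluctuations of the tree length of an arbitrary Λ-coalescent, static and evolving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of the total branch length of every dust-free Λ-coalescent, jointly at any finite set of times in the evolving population. No regularity of Λ is assumed. One explicit series separates two regimes. If it converges, the centred length converges without rescaling to a stationary process. If it diverges, the length is asymptotically an explicit linear functional of the Poisson process of reproduction events, and the two have the same scaling limits. As consequences we prove the stable limit conjecture of Kersting and Wakolbinger, and we find the limit of the length of the evolving beta coalescent at and above the golden ratio.

## 1. Introduction

In a Λ-coalescent [14] with $b$ blocks, any $k$ given blocks merge at rate $\lambda_{b,k}=\int p^{k-2}(1-p)^{b-k}\Lambda(dp)$. The total merger rate and the rate of decrease of the number of blocks are
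$$\lambda(b)=\sum_{k=2}^b\binom bk\lambda_{b,k},\qquad \mu(b)=\sum_{k=2}^b(k-1)\binom bk\lambda_{b,k}.$$
Let $L_n$ be the total branch length of the tree with $n$ leaves. It governs the number of mutations in a sample of size $n$.

After a linear time change, Λ is a probability measure. We assume throughout that it is *dust-free*, that is, $\int_{[0,1]}p^{-1}\Lambda(dp)=\infty$. In the remaining case $L_n/n$ already has a random limit (Möhle [12]). Write $\varphi=(1+\sqrt5)/2$.

**What was known.** For general Λ the best result is the law of large numbers $L_n\sim\int_2^n x\,dx/\mu(x)$ of Diehl and Kersting [6], which extends Berestycki, Berestycki and Limic [2]. Fluctuations were known only for special measures.

- For Kingman's coalescent the limit is Gumbel. Pfaffelhuber, Wakolbinger and Weisshaupt [13] found the limit of the evolving length and asked, in their Remark 2.6, what happens for Λ-coalescents.
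- For the Bolthausen–Sznitman coalescent the limit is 1-stable (Drmota, Iksanov, Möhle and Rösler [8]). Schweinsberg [15] treated the evolving length.
- For Beta$(2-\alpha,\alpha)$ with $1<\alpha<2$, Kersting [9] proved a stable limit for $\alpha\le\varphi$ and convergence without rescaling for $\alpha>\varphi$. This followed partial results in [5]. For joint limits with the frequency spectrum see [3].
- Kersting, Schweinsberg and Wakolbinger [10] treated the length of the evolving beta coalescent for $\alpha<\varphi$.

Kersting and Wakolbinger [11, §2.3] conjectured a stable limit at a fixed time for regularly varying Λ with $1<\alpha<\varphi$.

**What is new.** Theorems 1 and 2 solve the static and the evolving problem for all dust-free Λ. Theorem 3 computes the limits in regular cases, including the range $\alpha\ge\varphi$ left open in [10]. Corollary 4 is the conjecture of [11].

Expanding the length as a Poisson integral is the approach of [10]. Using a martingale for the fluctuations was proposed in [11], building on [6]. Our main new tools are regularity estimates that follow from exchangeability alone (Lemma 6), a self-normalising truncation, and the fact that diverging fluctuations always arise in a vanishing initial time interval (Lemma 9).

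## 2. Results

### The evolving length

Let $\nu(dp)=p^{-2}\Lambda(dp)$ on $(0,1]$. Let $\mathrm{Ber}_p$ be the law of a subset of $\mathbb N$ containing each integer independently with probability $p$. Put
$$\mathfrak m=\Lambda(\{0\})\sum_{i<j}\delta_{\{i,j\}}+\int \mathrm{Ber}_p\,\nu(dp),\qquad Y_b(A)=(|A\cap[b]|-1)^+,$$
where $[b]=\{1,\dots,b\}$. Write $\langle f\rangle=\int f\,d\mathfrak m$. Then $\lambda(b)=\mathfrak m(Y_b\ge1)$ and $\mu(b)=\langle Y_b\rangle$.

Let Π be a Poisson process of pairs $(s,A)$, $s\in\mathbb R$, with intensity $ds\otimes\mathfrak m$. The process $N_r=N_r^{n,t}$, $r\ge0$, starts at $n$. At each point $(t-r,A)$ of Π with $r>0$ it jumps from its current state $b$ to $b-Y_b(A)$. Define
$$L_n(t)=\int_0^\infty N_r\,1_{\{N_r\ge2\}}\,dr .$$
Since $b-Y_b(A)$ is nondecreasing in $b$, the process $N^{n,t}$ is nondecreasing in $n$.

This is the lookdown construction [7]. For fixed $n$ it has the same finite-dimensional laws as the length in the population model of [10]. Indeed, in both models the ancestors of the populations living at different times form nested sets. An exchangeable event reduces the size of each set by $(k-1)^+$, where $k$ is the number of participants in that set.

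### The linear approximation

Put
$$g(b)=\frac b{\mu(b)},\qquad G(n)=\sum_{b=2}^n g(b),\qquad Z_b=g(b)Y_b,\qquad Z_1=0 .$$
Let $v_r$ be the deterministic right-continuous path that visits $n,n-1,\dots,1$ and spends time $1/\mu(b)$ in each state $b\ge2$. Define the moving average
$$S_n(t)=\sum_{(t-r,A)\in\Pi,\ r>0}Z_{v_r}(A).$$
Its mean is $G(n)$. Its law is that of
$$\sum_{b=2}^n\sum_{k=2}^b\frac{(k-1)b}{\mu(b)}\,P_{b,k},$$
where the $P_{b,k}$ are independent Poisson variables with means $\binom bk\lambda_{b,k}/\mu(b)$. Let $\rho_n$ be the Lévy measure of this compound Poisson law.

For $a>0$ put
$$Q_a(b)=\big\langle (Z_b/a\wedge1)^2\big\rangle,\qquad \theta_a(b)=\frac b{\langle Z_b\wedge a\rangle}\ge1,\qquad c_n(a)=\sum_{b=2}^n g(b)\theta_a(b).$$
For $n\ge3$ define the nondecreasing sequence $a_n$ by
$$\int (z/a_n\wedge1)^2\rho_n(dz)=\sum_{b=2}^n\frac{Q_{a_n}(b)}{\mu(b)}=1. \tag{1}$$
There is a unique solution because $\rho_n$ has mass greater than $\lambda(2)/\mu(2)=1$. Finally let
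$$\tilde S_n(t)=S_n(t)-\int(z\wedge a_n)\rho_n(dz),$$
$$\mathcal I=\sum_{b\ge2}\frac{\lambda(K_b)}{\mu(b)},\qquad K_b=\Big\lfloor \frac{b^2}{\mu(b)}\Big\rfloor .$$

**Theorem 1.** *Let Λ be any dust-free probability measure on $[0,1]$.*

**(A)** *If $\mathcal I<\infty$, then $L_n(t)-c_n(1)$ converges in probability, for every $t$, to a limit $W(t)$. The process $W$ is stationary and $W(t)$ has a density. If $\Lambda(\{0\})=0$, then almost surely $W$ is unbounded below on the rationals of every open interval.*

**(B)** *If $\mathcal I=\infty$, then $a_n\to\infty$ and*
$$\frac{L_n(t)-c_n(a_n)+\tilde S_n(t)}{a_n+|\tilde S_n(t)|}\longrightarrow0\quad\text{in probability.}$$

**Theorem 2.** *Let $\mathcal I=\infty$ and let $B_n>0$ be any sequence. Then $L_n(0)/B_n$ is tight after some deterministic centring if and only if $S_n(0)/B_n$ is. In that case $a_n=O(B_n)$ and*
$$L_n(t)=c_n(a_n)-\tilde S_n(t)+o_P(B_n). \tag{2}$$
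*If $(S_n(0)-G(n))/B_n$ is tight, then*
$$L_n(t)-G(n)=-\big(S_n(t)-G(n)\big)+o_P(B_n). \tag{3}$$

The laws of the errors do not depend on $t$. The expansions therefore hold jointly at any finite number of times, which may depend on $n$. Thus when $\mathcal I=\infty$, the processes $L_n$ and $-S_n$ have the same finite-dimensional limits, up to centring, under every scaling of space and time.

In particular, **the length is tight after centring if and only if $\mathcal I<\infty$**. If $\lambda(b)\asymp\mu(b)\asymp b^\alpha$, the terms of $\mathcal I$ have order $b^{\alpha-\alpha^2}$. They are summable exactly when $\alpha>\varphi$, which explains the golden ratio.

The last assertion of (A) shows that $W$ has no càdlàg version when $\Lambda(\{0\})=0$, in contrast with Kingman's coalescent [13].

### Explicit limits

Put $\bar\nu(y)=\nu((y,1])$. Call Λ regularly varying with exponent α if $\Lambda(\{0\})=0$ and $\bar\nu(y)=y^{-\alpha}\ell(1/y)$ with $\ell$ slowly varying. Let $T_n=n/\mu(n)$. For $1\le\alpha<2$ let ξ be a two-sided Lévy process with
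$$\log Ee^{iu\xi_1}=\Psi_\alpha(u)=\int_0^\infty\big(e^{iux}-1-iux\chi(x)\big)\,\alpha x^{-1-\alpha}dx .$$
Here $\chi\equiv1$ if $\alpha>1$, and $\chi=1_{(0,1]}$ if $\alpha=1$.

**Theorem 3.**

**(i)** *Let Λ be dust-free and regularly varying with $1\le\alpha<\varphi$. Choose $\varepsilon_n$ with $T_n\bar\nu(\varepsilon_n)\to1$ and put $B_n=nT_n\varepsilon_n$. There are constants $d_n$, equal to $G(n)$ if $\alpha>1$, such that in finite-dimensional distributions*
$$\frac{L_n(T_ns)-d_n}{B_n}\Rightarrow-\int_{-\infty}^s k(s-x)\,d\xi_x .$$
*The kernel is $k(x)=(1+(\alpha-1)x)^{-(2-\alpha)/(\alpha-1)}$ for $\alpha>1$, and $k(x)=e^{-x}$ for $\alpha=1$.*

**(ii)** *Let $\Lambda(\{0\})=0$ and $\bar\nu(y)\sim cy^{-\varphi}$. Put $c'=c\,\Gamma(2-\varphi)/(\varphi-1)$ and $B_n=(c\,c'^{-1-\varphi}\log n)^{1/\varphi}$. Let $t_1^n\le\dots\le t_d^n$ be times for which the limits*
$$q_{ij}=\lim_n\ 1\wedge\frac{\log^+(1/|t_i^n-t_j^n|)}{\log(1/T_n)}$$
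*exist. For $0<x<1$ let $\mathcal P_x$ be the partition of $[d]$ given by $i\sim j\iff q_{ij}>x$. Then*
$$\Big(\frac{L_n(t_j^n)-G(n)}{B_n}\Big)_{j\le d}\Rightarrow-(\zeta_j)_{j\le d},\qquad \log Ee^{i\sum_j u_j\zeta_j}=\int_0^1\sum_{I\in\mathcal P_x}\Psi_\varphi\Big(\sum_{j\in I}u_j\Big)dx .$$

**(iii)** *If $\mu(b)=b^{\alpha+o(1)}$ with $\varphi<\alpha\le2$, then Theorem 1(A) applies, with $G(n)$ in place of $c_n(1)$. This includes every Λ with an atom at $0$.*

At the golden ratio, then, the limit is a stable process run along the branches of a tree that records the logarithmic distances between the observation times.

**Corollary 4** (conjectured in [11]). *Let Λ be regularly varying with $1<\alpha<\varphi$. Choose $w_n$ with $\ell(n/w_n)w_n^{-\alpha}\sim\Gamma(2-\alpha)\ell(n)/n$. Then, with μ extended to real arguments as in [6],*
$$\frac{L_n-\int_2^n x\,dx/\mu(x)}{w_nn^{1-\alpha}/\ell(n)}\Rightarrow-\frac{(\alpha-1)^{1+1/\alpha}}{(1+\alpha-\alpha^2)^{1/\alpha}\,\Gamma(2-\alpha)}\,\xi_1 .$$

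## 3. Estimates valid for every Λ

Sums over states start at $2$. The letter $C$ denotes constants that do not depend on $n$, $a$ or the state. Put $h(b)=(b-1)g(b)$, so that $Z_b\le h(b)$.

We quote from [6, Lemma 1] that $\mu(x)/x$ is nondecreasing and tends to infinity, and that $\mu(x)/(x(x-1))$ is nonincreasing. Hence $g$ is nonincreasing and tends to $0$, and $h$ is nondecreasing, with $g(2)=h(2)=2$. Also $\lambda(b)\ge\mu(b)/b\to\infty$.

For $Y=(\mathrm{Bin}(b,p)-1)^+$ and $b\ge2$ we use the elementary uniform bounds
$$\begin{gathered}P(Y\ge1)\asymp(bp)^2\wedge1,\qquad EY\asymp(bp)^2\wedge bp,\\ EY^2\le(bp)^2,\qquad E(Y-bp)^2\le4\big((bp)^2\wedge bp\big).\end{gathered}\tag{4}$$

**Lemma 5.** *For integers $2\le K\le b$,*
$$\tfrac12(b-1)^2\le\langle Y_b^2\rangle\le(b-1)^2,\qquad \lambda(K)\le\big\langle(KY_b/b\wedge1)^2\big\rangle .$$
*Moreover, $\mathcal I<\infty$ if and only if $\sum_bQ_1(b)/\mu(b)<\infty$.*

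*Proof.* Every pair merges at rate 1, so $\langle Y_b(Y_b+1)\rangle=b(b-1)$. For $1\le y\le b-1$ we have $\frac12\le\frac y{y+1}\le\frac{b-1}b$. This gives the first claim.

Given $Y_b=y\ge1$, the set $A\cap[b]$ is a uniform subset of size $y+1$. It meets $[K]$ in at least two points with probability at most $\binom{y+1}2\frac{K(K-1)}{b(b-1)}\le(Ky/b)^2$. This gives the second claim.

It follows that $\lambda(K_b)\le Q_1(b)$ as soon as $K_b\le b$, which holds for large $b$. Conversely, (4) gives
$$Q_1(b)\le\Lambda(\{0\})(bg(b))^2+\int\big((bg(b)p)^2\wedge1\big)\nu(dp)\le C\lambda(K_b).\qquad\square$$

In particular, jumps with $Y_b>b/2$ occur at rate at most 4. Call them *macroscopic*.

Call a positive function $F$ on $\{2,3,\dots\}$ *tame* if $|\log F(b+1)-\log F(b)|\le C/b$ with an absolute constant $C$. Products, quotients and fixed powers of tame functions are tame. A tame function changes by a bounded factor on each interval $[x/2,x]$.

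**Lemma 6.** *The functions $\mu,g,G,Q_a,\theta_a$ are tame, uniformly in $a$. Moreover $\theta_a(b)=1$ if $h(b)\le a$, and always*
$$1-\frac1{\theta_a(b)}\le C\Big(g(b)\sum_{j\le b}\frac{Q_a(j)}{\mu(j)}\Big)^{1/2}. \tag{5}$$

*Proof.* Let $f$ be nondecreasing, with $f(0)=0$ and $f(y)/y^2$ nonincreasing. Then $f(y)-f(y-1)\le f(y)(2y-1)/y^2$ for $y\ge1$.

Given $Y_{b+1}=y\ge1$, we have $Y_b=y-1$ with probability $(y+1)/(b+1)$, and $Y_b=y$ otherwise. Since $(y+1)(2y-1)/y^2\le9/4$,
$$\Big(1-\frac9{4(b+1)}\Big)\langle f(Y_{b+1})\rangle\le\langle f(Y_b)\rangle\le\langle f(Y_{b+1})\rangle .$$
Taking $f(y)=y$ shows that μ and $g$ are tame.

Next take $f(y)=(g(b)y/a\wedge1)^j$ with $j=1,2$. Replacing $g(b)$ by $g(b+1)$ changes $f$ by a factor between $e^{-C/b}$ and $1$. Hence $\theta_a$ and $Q_a$ are tame. For $G$, use $g(b+1)\le G(b)/(b-1)$.

Finally, $1-1/\theta_a(b)=\langle(Z_b-a)^+\rangle/b$. This vanishes if $h(b)\le a$. By Cauchy–Schwarz and Lemma 5 it is at most $g(b)Q_a(b)^{1/2}$. Tameness gives
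$$g(b)Q_a(b)=b\,\frac{Q_a(b)}{\mu(b)}\le C\sum_{j\le b}\frac{Q_a(j)}{\mu(j)},$$
and (5) follows. $\square$

**Lemma 7.** *For tame $F$, integers $1\le K<K'$, and any starting state,*
$$E\int_0^\infty F(N_r)1_{\{K<N_r\le K'\}}\,dr\le C\sum_{K/2<b\le K'}\frac{F(b)}{\mu(b)} .$$

*Proof.* For $x\ge2$ let $I=(x/2,x]\cap\mathbb N$, so that $|I|\ge x/4$. The quantity $E\int\mu(N_r)1_{\{N_r\in I\}}dr$ is the expected total size of the jumps starting in $I$. It is therefore at most $x$. Hence
$$E\int F(N_r)1_{\{N_r\in I\}}dr\le x\max_I\frac F\mu\le C\sum_{b\in I}\frac{F(b)}{\mu(b)} .$$
Sum over those $x\in\{K',K'/2,K'/4,\dots\}$ with $x\ge K+1$. $\square$

The comparison argument in the next lemma is taken from [1].

**Lemma 8.** *If $r_n\to0$, then $\sup_{r\le r_n}|\log(N_r/v_r)|\to0$ in probability.*

*Proof.* Put $\kappa(b)=\mu(b)/b$ and $\kappa(1)=0$. Since $v$ needs time $1/\mu(b)$ to pass state $b$, we have $v_{r_n}\to\infty$. A full stay in state $b$ contributes $1/b$ to $\int\kappa(v_s)ds$. So
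$$\log v_r=\log n-\int_0^r\kappa(v_s)ds+O(1/v_r).$$

Consider the relative jump sizes $Y/N_{s-}$ of $N$ up to time $r$. By Lemma 5 the sum of their squares has mean at most $r$. Their sum minus $\int_0^r\kappa(N_s)ds$ is a martingale with variance at most $r$. A macroscopic jump occurs by time $r$ with probability at most $4r$.

Doob's inequality and $\log(1-x)=-x+O(x^2)$ on $[0,\frac12]$ now give
$$D_r:=\log\frac{N_r}{v_r}=-\int_0^r\big(\kappa(N_s)-\kappa(v_s)\big)ds+e_r,\qquad \sup_{r\le r_n}|e_r|\xrightarrow{P}0 .$$
Since κ is nondecreasing, the integrand has the sign of $D_s$ or vanishes. If $D_r>0$, integrate from $\sup\{s\le r:D_s\le0\}$ to obtain $D_r\le2\sup_{s\le r}|e_s|$. The case $D_r<0$ is symmetric. $\square$

### An exact decomposition

Fix $a$ and drop it from the notation, with $c_1=0$. In the following sums over the jumps of $N$ up to time $r$, write $b$ for the state before the jump, $Y$ for the jump size, and $Z=g(b)Y$. Define
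$$M_r=\sum\theta(b)(Z\wedge a)-\int_0^rN_s1_{\{N_s\ge2\}}ds,$$
$$J_r=\sum\theta(b)(Z-a)^+,\qquad R_r=\sum\big(c_b-c_{b-Y}-\theta(b)Z\big).$$
Since $\theta(b)\langle Z_b\wedge a\rangle=b$, the process $M$ is a compensated Poisson integral. Its predictable quadratic variation grows at rate $a^2\theta(b)^2Q(b)$ in state $b\ge2$.

Adding the three definitions and telescoping gives, for $0\le r\le\infty$,
$$\int_0^rN_s1_{\{N_s\ge2\}}ds-(c_n-c_{N_r})=-M_r-J_r-R_r . \tag{6}$$
Because $g\theta$ is tame, a jump that is not macroscopic satisfies
$$|c_b-c_{b-Y}-\theta(b)Z|\le C\theta(b)\,Z\,\frac Yb . \tag{7}$$
By Cauchy–Schwarz and Lemma 5,
$$\big\langle(Z_b\wedge a)\,Y_b/b\big\rangle\le a\,Q(b)^{1/2}. \tag{8}$$

## 4. Proof of Theorem 1(A)

Take $a=1$. By Lemma 5, $\eta_K:=\sum_{b>K/2}Q(b)/\mu(b)\to0$. Since $Z_b\wedge1\ge Y_b/(b-1)$, the same lemma gives $Q\ge\frac12$. Hence $1\le2Q$ and $Q^{1/2}\le2Q$. By (5), θ is bounded.

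**Convergence.** For $n>K$ let $\tau=\tau_K^n$ be the first time at which $N\le K$. By Lemma 7 and (8), each of the following is at most $C\eta_K$:

- $E\tau$ and $EM_\tau^2$;
- the expected number of jumps up to τ that are macroscopic or have $Z>1$;
- the expected sum of $(Z\wedge1)Y/b$ over the jumps up to τ.

Put
$$W_{n,K}=\int_\tau^\infty N_s1_{\{N_s\ge2\}}ds-c_{N_\tau}.$$
Then (6) at time τ and (7) give, for every $\epsilon>0$,
$$\lim_{K\to\infty}\ \sup_{n>K}P\big(|L_n(t)-c_n-W_{n,K}|>\epsilon\big)=0 . \tag{9}$$

Also $P(N_r^{n,t}>K)\le C\eta_K/r$. So the increasing limit $N_r^{\infty,t}$ of the integers $N_r^{n,t}$ is finite for $r>0$. Consequently, almost surely, for each $r>0$ the paths $N^{n,t}$ coincide on $[r,\infty)$ for all large $n$.

Since $\tau_K^n\ge\tau_K^{K+1}>0$, the sequence $W_{n,K}$ is eventually constant in $n$. By (9), $L_n(t)-c_n$ is Cauchy in probability. Its limit $W$ inherits stationarity.

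**Density.** The last state $b_n^*\ge2$ visited by $N^{n,t}$ is also eventually constant in $n$, hence tight. Given the jump chain, $L_n(t)$ has an independent exponential summand of rate $\lambda(b_n^*)/b_n^*$. So for every open set $O$,
$$P(W(t)\in O)\le\liminf_nP(L_n(t)-c_n\in O)\le\sup_nP(b_n^*>K)+\lambda(K)|O| .$$
Thus $W(t)$ charges no Lebesgue null set.

**Unboundedness.** Let $\Lambda(\{0\})=0$. Then ν is infinite, so the times of Π are dense. By (4) and dominated convergence, $\mu(b)/b^2\to0$, that is, $bg(b)\to\infty$.

Realise $W(t)$ as a measurable function of Π by taking a limit inferior along a fixed subsequence on which the convergence is almost sure. By stationarity the same subsequence works for each $t$.

Fix $s$ and $p>0$. Add to Π a point $(s,A)$ with an independent $A\sim\mathrm{Ber}_p$, and call the resulting process $W'$. For $t>s$ put $b=N^{\infty,t}_{t-s}$ and $Y=Y_b(A)$. Then
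$$W'(t)=W(t)+L_{b-Y}(s)-L_b(s).$$
The family $(L_j(s)-c_j)_{j\ge1}$ is tight and independent of $(b,Y)$. Hence, as $t\downarrow s$,
$$W'(t)=-(c_b-c_{b-Y})+O_P(1)\le-g(b)Y+O_P(1).$$
In this limit $b\to\infty$ and $Y/b\to p$ in probability, so $W'(t)\to-\infty$ in probability. Therefore $\liminf_{t\downarrow s,\,t\in\mathbb Q}W'(t)=-\infty$ almost surely. By the Mecke formula, almost surely the same holds for $W$ at every time $s$ of Π. $\square$

## 5. Proof of Theorem 1(B)

By Lemma 5, $\sum_bQ_a(b)/\mu(b)=\infty$ for every fixed $a$. Hence $a_n\to\infty$. From now on $a=a_n\ge2$. Put
$$\beta=\max\{b\le n:h(b)\le a\},\qquad r_n=\sum_{\beta<b\le n}\frac1{\mu(b)},\qquad \sigma_n=\sum_{b\le n}\frac{Q(b)^{1/2}}{\mu(b)} .$$
Then $\beta\to\infty$, and $r_n$ is the time at which $v$ reaches β.

**Lemma 9.** *As $n\to\infty$:*

1. $\theta^*:=\max_{b\le n}\theta(b)\to1$.
2. $\sum_{b:\,h(b)\le Ka}g(b)^2=o(a)$ *for each fixed $K\ge1$.*
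3. $\sigma_n\to0$.
4. $r_n\to0$ *and* $\sum_{b\le2\beta}Q(b)/\mu(b)\to0$.

*Proof.* (1) For $b\le\beta$ we have $\theta(b)=1$. For $\beta<b\le n$, (5) and (1) give $1-1/\theta(b)\le Cg(\beta)^{1/2}$.

(2) Fix $\epsilon>0$. Apart from a bounded number of terms, $g(b)\le\epsilon\wedge\frac{Ka}{b-1}$ in this sum. The sum is therefore at most
$$O(1)+\int_0^\infty(\epsilon\wedge Ka/x)^2dx=O(1)+2K\epsilon a .$$

(3) Fix an integer $K\ge2$. By Lemma 5, $Q(b)^{1/2}\le h(b)/a$. Also $h/\mu\le g^2$. By part 2, the states with $h(b)\le Ka$ contribute $o(1)$ to $\sigma_n$.

If $h(b)>Ka$, then $b\ge K$, because $h(b)\le2b$. Also $Z_b/a\ge KY_b/b$. So $Q(b)\ge\lambda(K)$ by Lemma 5. By (1), these states contribute at most $\lambda(K)^{-1/2}$. Let $K\to\infty$.

(4) For $\beta<b\le n$ we have $Z_b/a\ge Y_b/(b-1)$, so $Q(b)\ge\frac12$. Thus $r_n\le\sqrt2\,\sigma_n$. For $b\le\beta$ we have $Q(b)\le1$, so $\sum_{b\le\beta}Q(b)/\mu(b)\le\sigma_n$. By tameness, extending this sum to $2\beta$ costs a bounded factor. $\square$

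Write $M,J,R$ for the values at $r=\infty$. By (6),
$$L_n(t)-c_n=-M-J-R. \tag{10}$$

**Step 1: $R=o_P(a+J)$.** By Lemma 7, the expected time that $N$ spends above β is at most $C(r_n+g(\beta))$, which tends to $0$. By Lemma 5, the expected sum of $(Y/b)^2$ over jumps from states $b>\beta$ also tends to $0$. So the largest ratio $Y/b$ among these jumps is $o_P(1)$. In particular, with probability tending to one none of them is macroscopic.

A macroscopic jump from a state $b\le\beta$ contributes between $0$ and $G(b)$ to $R$, because $\theta=1$ on $[2,\beta]$. By Lemma 7, the expected total contribution of these jumps is at most
$$C\sum_{b\le\beta}\frac{G(b)}{\mu(b)}=C\sum_{b\le\beta}g(b)\frac{G(b)}b\le2C\sum_{b\le\beta}g(b)^2=o(a).$$
Here we used Cauchy–Schwarz, Hardy's inequality $\sum_{b\le\beta}(G(b)/b)^2\le4\sum_{b\le\beta}g(b)^2$, and Lemma 9(2).

By (7), every jump that is not macroscopic contributes in absolute value at most
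$$C(Z\wedge a)\frac Yb+C(Z-a)^+\frac Yb .$$
The first terms have expected sum at most $Ca\sigma_n=o(a)$, by (8) and Lemma 7. The second terms vanish unless $b>\beta$, so their sum is at most $o_P(1)J$. This completes Step 1.

**Step 2: comparing nearby states.** Let $2\le b\le b'$ with $\log(b'/b)\le\delta\le1$. Put
$$U=g(b)Y_{b'},\qquad \omega=1-\frac{Z_b\wedge Z_{b'}}U,$$
with $\omega=0$ if $U=0$. Both $Z_b$ and $Z_{b'}$ lie in $[(1-\omega)U,\,U]$.

Tameness gives $U\le(1+C\delta)Z_{b'}$. Given $Y_{b'}=y\ge1$, exchangeability shows that the mean of $Y_{b'}-Y_b$ is at most $(y+1)(1-b/b')\le2\delta y$. So the conditional mean of ω given $Y_{b'}$ is at most $C\delta$. Since $U$ is a function of $Y_{b'}$ and $Q$ is tame, for either choice of $j\in\{b,b'\}$ we get
$$\big\langle(U/a\wedge1)^2\big\rangle\le CQ(j),\qquad \big\langle\omega\,(U/a\wedge1)^2\big\rangle\le C\delta\,Q(j). \tag{11}$$

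**Step 3: replacing $N$ by $v$.** Write $\tilde S_n(t)=M^\circ+J^\circ$. Here $M^\circ$ is the compensated sum of $Z_{v_r}\wedge a$ over the points of Π, and $J^\circ$ is the sum of $(Z_{v_r}-a)^+$. With $Q(1)=0$, equation (1) says that $\int_0^\infty Q(v_r)dr=1$. In particular $E(M^\circ)^2=a^2$. We claim that
$$M-M^\circ=o_P(a),\qquad J-J^\circ=o_P(a+J^\circ). \tag{12}$$

By Lemmas 8 and 9(4), there are $\delta_n\to0$ such that the event
$$E_n=\Big\{\sup_{r\le r_n}|\log(N_r/v_r)|\le\delta_n\Big\}$$
has probability tending to one. Call a time $r$ *early* if $r\le r_n$ and $|\log(N_{r-}/v_{r-})|\le\delta_n$. Call it *late* if $r>r_n$ and $N_{r-}\le2\beta$. Both conditions are predictable. On $E_n$, for large $n$, every time is early or late.

*Late times.* Their contributions to $M/a$ and $M^\circ/a$ have second moments at most $C\sum_{b\le2\beta}Q(b)/\mu(b)$. For $M$ this follows from Lemma 7, and for $M^\circ$ from the definition of $v$. The same bound holds for the expected number of late points that contribute to $J$ or $J^\circ$. It tends to $0$ by Lemma 9(4).

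*Early times.* Apply Step 2 to the states $N=N_{r-}$ and $v=v_{r-}$. The integrands of $M$ and $M^\circ$ satisfy
$$|\theta(N)(Z_N\wedge a)-Z_v\wedge a|\le(\theta^*-1+\omega)(U\wedge a).$$
By (11), the early contribution to $M-M^\circ$ has second moment at most
$$Ca^2\big((\theta^*-1)^2+\delta_n\big)\int_0^\infty Q(v_r)dr=o(a^2).$$

Only points with $U>a$ contribute to $J$ or $J^\circ$. By (11), the expected number of early points with $U>a$ is at most $C$. The expected number of those with $\omega>\sqrt{\delta_n}$ is at most $C\sqrt{\delta_n}$. For each of the others we have $U\le2Z_v$ when $n$ is large, and so
$$|\theta(N)(Z_N-a)^+-(Z_v-a)^+|\le(\theta^*-1+\omega)U\le o(1)\big(a+(Z_v-a)^+\big).$$
Summing over these $O_P(1)$ points proves (12).

**Conclusion.** By (10), Step 1 and (12),
$$L_n(t)-c_n+\tilde S_n(t)=o_P(a+J^\circ).$$
Finally $J^\circ\le|\tilde S_n(t)|+|M^\circ|$ and $M^\circ=O_P(a)$. $\square$

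## 6. Proof of Theorem 2

Put $V_n=\tilde S_n(0)/a_n$ and $V_n'=(c_n(a_n)-L_n(0))/a_n$. Theorem 1(B) says that
$$V_n'-V_n=o_P(1+|V_n|). \tag{13}$$
We need two facts.

First, $P(|V_n|\le2)\ge e^{-1}-\frac14>0$. Indeed, (1) gives $P(J^\circ=0)\ge e^{-1}$, and $E(M^\circ)^2=a_n^2$.

Second, no subsequence of $V_n$ converges in probability to a constant. Otherwise $|Ee^{iuV_n}|\to1$ uniformly on $[0,1]$ along it. But (1) gives
$$-\int_0^1\log|Ee^{iuV_n}|\,du=\int\Big(1-\frac{\sin(z/a_n)}{z/a_n}\Big)\rho_n(dz)\ge\frac1C .$$

By (13), the second fact also holds for $V_n'$, and $\liminf P(|V_n'|\le3)>0$.

Let $V_n^*$ be either of the two sequences, and suppose that $(a_nV_n^*-d_n)/B_n$ is tight. The first fact gives $d_n=O(a_n+B_n)$. If $B_n/a_n\to0$ along a subsequence, then $V_n^*$ converges to a constant along a further subsequence, which is impossible. Hence $a_n=O(B_n)$ and $a_nV_n^*=O_P(B_n)$.

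By (13), both $a_nV_n$ and $a_nV_n'$ are then $O_P(B_n)$, and their difference is $o_P(B_n)$. This proves the equivalence and (2).

Now suppose that $(S_n(0)-G(n))/B_n$ is tight. We have just shown that $\tilde S_n(0)/B_n$ is tight too. So the deterministic difference
$$\tilde S_n-(S_n-G(n))=\sum_{b\le n}g(b)\big(1-1/\theta(b)\big)$$
is $O(B_n)$. Therefore
$$c_n(a_n)-\tilde S_n-\big(2G(n)-S_n\big)=\sum_{b\le n}g(b)\big(\theta(b)-1\big)\big(1-1/\theta(b)\big)=o(B_n),$$
by Lemma 9(1). With (2), this gives (3). $\square$

## 7. Proofs of Theorem 3 and Corollary 4

We use the uniform convergence theorem and Karamata's theorem for regularly varying functions [4]. We also quote [6, Lemma 2]: for dust-free regularly varying Λ with $1\le\alpha<2$, the function μ is regularly varying with index α, and
$$\mu(x)\sim\frac{\Gamma(2-\alpha)}{\alpha-1}\,x^\alpha\ell(x)\qquad\text{if }\alpha>1. \tag{14}$$

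### A common reduction for (i) and (ii)

Let $p$ denote the asymptotic frequency of the set $A$. Put $k_n(r)=v_rg(v_r)$ if $r>0$ and $v_r\ge2$, and $k_n(r)=0$ otherwise. Let $X_n(t)$ be the compensated sum of $k_n(t-s)\,p$ over the points $(s,A)$ of Π. By (4),
$$E\big(S_n(t)-G(n)-X_n(t)\big)^2=\sum_{b\le n}\frac{g(b)^2\langle(Y_b-bp)^2\rangle}{\mu(b)}\le C\sum_{b\le n}g(b)^2 .$$

The right side is $o(B_n^2)$. In (i) it is $n^{(3-2\alpha)^++o(1)}$, while $B_n=n^{1-\alpha+1/\alpha+o(1)}$. In (ii) it is bounded, since $\varphi>3/2$. In both cases $B_n\to\infty$.

It therefore suffices to show that $X_n/B_n$, recentred if $\alpha=1$, converges to the negative of the stated limit. Indeed, that limit is nondegenerate, which forces $\mathcal I=\infty$. Otherwise, by Lemma 5, $\rho_n$ would increase to a Lévy measure and $S_n(0)$ would be tight after centring. Theorem 2 then transfers the limit to $L_n$.

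### Proof of (i)

Let $\nu_n$ be the image of $T_n\nu$ under $p\mapsto p/\varepsilon_n$. Put
$$\psi_n(u)=\int\big(e^{iux}-1-iux\chi(x)\big)\nu_n(dx),\qquad \hat k_n(x)=\frac{k_n(T_nx)}{nT_n}\le2 .$$
If $\alpha=1$, add a constant to $X_n$ so that only the points with $p\le\varepsilon_n$ are compensated. The logarithm of the characteristic function of $(X_n(T_ns_j)/B_n)_j$ is then
$$\int_{\mathbb R}\psi_n\Big(\sum_ju_j\hat k_n(s_j-x)\Big)dx. \tag{15}$$

Since $\alpha<\varphi$, we can choose $0<\gamma<\alpha$ with $(2-\alpha)\gamma-\alpha>-1$, and with $\gamma>1$ if $\alpha>1$.

We have $\nu_n((x,\infty))\to x^{-\alpha}$ for $x>0$. Karamata's theorem gives $\psi_n\to\Psi_\alpha$ locally uniformly, and $\sup_n\int(x^2\wedge x^\gamma)\nu_n(dx)<\infty$. The latter implies $|\psi_n(u)|\le C|u|^\gamma$ on bounded sets.

For $0<y<1$, the time that $v$ needs to reach $yn$ is asymptotic to $T_n\int_y^1z^{-\alpha}dz$. So $v_{T_nx}/n\to y(x)$, where $\int_{y(x)}^1z^{-\alpha}dz=x$. Hence $\hat k_n(x)\to y(x)^{2-\alpha}=k(x)$ for $x>0$. By Karamata's theorem again,
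$$\int\hat k_n^\gamma\,dx=\frac1n\sum_{b\le n}\Big(\frac{bg(b)}{ng(n)}\Big)^\gamma\frac{\mu(n)}{\mu(b)}\longrightarrow\int_0^1y^{(2-\alpha)\gamma-\alpha}dy=\int_0^\infty k^\gamma\,dx<\infty .$$

The integrand in (15) is dominated by $C\sum_j\hat k_n(s_j-x)^\gamma$. By generalised dominated convergence, (15) tends to $\int\Psi_\alpha\big(\sum_ju_jk(s_j-x)\big)dx$, where $k=0$ on the negative axis. This is the required limit. $\square$

### Proof of (ii)

Let $\Psi(u)=\int(e^{iup}-1-iup)\nu(dp)$. The tail assumption gives $|\Psi(u)|\le C|u|^\varphi$. It also gives $w^{-\varphi}\Psi(wu)\to c\Psi_\varphi(u)$ locally uniformly as $w\to\infty$. The logarithm of the characteristic function of $(X_n(t_j^n)/B_n)_j$ is
$$\int_{\mathbb R}\Psi\Big(B_n^{-1}\sum_iu_ik_n(t_i^n-s)\Big)ds. \tag{16}$$

By (14), $\mu(b)\sim c'b^\varphi$. Hence $k_n$ is supported in a fixed bounded interval, and $r+T_n\le Cv_r^{1-\varphi}$ on its support. If $T_n\ll r\ll1$, then $r\sim v_r^{1-\varphi}/(c'(\varphi-1))$. Using $(2-\varphi)\varphi=\varphi-1$ and $\log(1/T_n)\sim(\varphi-1)\log n$, we obtain
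$$k_n(r)^\varphi\le\frac C{r+T_n}\quad(r>0),\qquad \frac{c\,r\,k_n(r)^\varphi\log(1/T_n)}{B_n^\varphi}\to1\quad(T_n\ll r\ll1). \tag{17}$$

Split (16) over the intervals $(t_{j-1}^n,t_j^n)$, with $t_0^n=-\infty$. In the $j$th interval put $r=t_j^n-s$. By (17), the ranges $r\le T_n$ and $r\ge1$ contribute $O(B_n^{-\varphi})$. In the remaining range substitute $r=T_n^x$ with $0<x<1$. The Jacobian is $r\log(1/T_n)$, so by (17) the new integrand is bounded.

Fix $x$ different from all $q_{ij}$. Then $|t_i^n-t_j^n|/r$ tends to $0$ if $q_{ij}>x$, and to $\infty$ otherwise. So, for large $n$, the point $s=t_j^n-r$ lies in the $j$th interval exactly when $j$ is the smallest element of its class $I\in\mathcal P_x$. In that case (17) gives
$$\sum_iu_ik_n(t_i^n-s)=\Big(\sum_{i\in I}u_i+o(1)\Big)k_n(r),\qquad \frac{k_n(r)}{B_n}\to\infty .$$
The new integrand therefore tends to $\Psi_\varphi(\sum_{i\in I}u_i)$. Bounded convergence and summation over $j$ finish the proof. $\square$

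### Proof of (iii)

We have $\lambda(K_b)\le\mu(K_b)$ and $\mu(K_b)/\mu(b)=b^{\alpha-\alpha^2+o(1)}$. This is summable, so $\mathcal I<\infty$.

By (4) and $(z-1)^+\le z^2\wedge z$, we have $\langle(Z_b-1)^+\rangle\le C\mu(K_b)$. Since $\theta_1$ is bounded,
$$c_n(1)-G(n)=\sum_{b\le n}\theta_1(b)\frac{\langle(Z_b-1)^+\rangle}{\mu(b)}$$
converges. $\square$

### Proof of Corollary 4

By (14), the condition on $w_n$ says that $T_n\bar\nu(w_n/n)\to\alpha-1$. We may therefore take $\varepsilon_n=(\alpha-1)^{1/\alpha}w_n/n$ in Theorem 3(i). This gives
$$B_n\sim\frac{(\alpha-1)^{1+1/\alpha}}{\Gamma(2-\alpha)}\cdot\frac{w_nn^{1-\alpha}}{\ell(n)} .$$
Since $\int_0^\infty k^\alpha dx=(1+\alpha-\alpha^2)^{-1}$, the limit at $s=0$ has the law of $-(1+\alpha-\alpha^2)^{-1/\alpha}\xi_1$. Finally, $G(n)=\int_2^nx\,dx/\mu(x)+O(1)$ because $x/\mu(x)$ is nonincreasing. $\square$
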